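\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BZ}{{\bf Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\title{Two handle slides suffice to involve all finite groups\\
in the Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masbaum and Reid proved that the Mapping Class Group of a closed
orientable surface of genus $g\geq 1$ virtually surjects every finite
group. We deduce this from a direct computation with two explicit
automorphisms of the surface group.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let
$\Gamma_g$ be the group of isotopy classes of its orientation-preserving
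homeomorphisms. One says that $H$ is {\em involved} in a group $G$ when
$H$ is a quotient of some finite index subgroup of $G$. The purpose of
this note is to give an elementary proof of the following theorem of
Masbaum and Reid \cite{MR}, which answered a question of Hamenst\"adt.

\begin{theorem}\label{main}
If $g\geq 1$ and $H$ is any finite group, then $H$ is involved in
$\Gamma_g$.
\end{theorem}

The substance of the theorem is the case $g\geq 3$, since $\Gamma_1$ and
$\Gamma_2$ virtually surject non-abelian free groups (see \cite{Ko} for
$\Gamma_2$). We nevertheless prove all cases.

The proof in \cite{MR} combines TQFT representations, the density theorem
of Larsen and Wang \cite{LW}, and Strong Approximation. Funar \cite{Fu}
obtained similar results, also using TQFT. Grunewald, Larsen, Lubotzky and
Malestein \cite{GLLM} gave a proof by constructing virtual arithmetic
quotients of $\Gamma_g$. The simplest earlier proof that we know of, and
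the closest to ours, is that of Bou-Rabee and Leininger \cite{BL}, who
follow Dunfield and Thurston \cite{DT}. They let $\Gamma_g$ permute the
normal subgroups of $\pi_1(\Sigma_g)$ with quotient $\PSL(2,p)$, and
appeal to three results. The principal one is Gilman's theorem \cite{Gil}
that, for $g\geq 3$ and primes $p\geq 5$, the group $\Out(F_g)$ permutes
the corresponding subgroups of the free group $F_g$ as the full
alternating or symmetric group. The other two are the surjectivity of the
map from the handlebody group to $\Out(F_g)$ and, in genus $2$, the
theorem of Birman and Hilden.

We keep their idea of restricting a finite permutation action to a subset,
but need none of these three results. Instead of proving that a
permutation group is the full symmetric group, we write down a subset on
which the action can be read off. Theorem \ref{main} is a quick
consequence of the following statement, in which $S_n$ is the symmetric
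group of degree $n$.

\begin{theorem}\label{main2}
Let $g\geq 2$ and $n\geq 3$, and let $B<\Gamma_g$ be the two-generator
subgroup defined in \S\ref{sec2}. There is an action of $\Gamma_g$ on a
finite set $X$, and a $B$-invariant subset $Y\subset X$, such that the
group of permutations of $Y$ induced by $B$ surjects $S_n$.
\end{theorem}

Here is the idea when $g\geq 3$. Let $u,v$ generate $S_n$. Send the
generators of three handles to $(u,v)$, $(1,z)$ and $(v,u)$, where
$z\in S_n$ is arbitrary, and kill the other handles. The surface relation
holds because $[u,v][v,u]=1$. Sliding a foot of the second handle around
the first replaces $z$ by $uz$ or by $vz$, and changes nothing else. So
two handle slides generate the regular representation of $S_n$. The same
two slides work in genus $2$, with a slightly larger target group.

In \S\ref{sec2} we give formulas for the slides. Both theorems are proved
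in \S\ref{sec3}, where we also treat the Torelli group, and \S\ref{sec4}
contains some comments.

\section{Two mapping classes}\label{sec2}

\subsection{}
Fix $g\geq 2$ and write $[x,y]=xyx^{-1}y^{-1}$. The group
$\pi=\pi_1(\Sigma_g)$ is the quotient of the free group $F$ on
$a_1,b_1,\dots,a_g,b_g$ by the relator $r=[a_1,b_1]\cdots[a_g,b_g]$. It is
convenient to replace the first four basis elements by $a,b,c,d$, where
\[
a_1=a,\qquad b_1=b,\qquad a_2=(ba)\,c\,(ba)^{-1},\qquad b_2=(bad)^{-1}.
\]
In the new basis of $F$,
\[
r=(abc)(ba)^{-1}\cdot d^{-1}c^{-1}d\cdot[a_3,b_3]\cdots[a_g,b_g].
\]

The one fact about $\Gamma_g$ that we use is the classical theorem of
Dehn, Nielsen and Baer \cite[Theorem 8.1]{FM}: the action on $\pi$
identifies $\Gamma_g$ with the subgroup of $\Out(\pi)$ that acts trivially
on $H_2(\pi;\BZ)=H_2(\Sigma_g;\BZ)$. By Hopf's formula, $H_2(\pi;\BZ)$ is
generated by the class of $r$. Hence every automorphism of $F$ that fixes
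$r$ defines an element of $\Gamma_g$.

\subsection{}
Define $\alpha$ and $\beta$ as follows, with all other basis elements
fixed:
\begin{equation}\label{slides}
\begin{aligned}
\alpha:&\quad b\mapsto bac^{-1}a^{-1}, &\quad c&\mapsto aca^{-1},
 &\quad d&\mapsto ad;\\
\beta:&\quad a\mapsto abcb^{-1}, &\quad c&\mapsto bcb^{-1},
 &\quad d&\mapsto bd.
\end{aligned}
\end{equation}
These are products of Nielsen moves, so they are automorphisms of $F$.
Each fixes $d^{-1}c^{-1}d$. Each also multiplies $abc$ and $ba$ on the
right by one and the same element, namely $c^{-1}$ for $\alpha$ and
$bcb^{-1}$ for $\beta$. Thus both fix $r$, and so define elements of
$\Gamma_g$. We let $B=\langle\alpha,\beta\rangle<\Gamma_g$.

Geometrically, $\alpha$ and $\beta$ are classical handle slides (compare
\cite{Su}), but only the formulas (\ref{slides}) will be used.

\section{Proof of the main results}\label{sec3}

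\subsection{Proof of Theorems \ref{main} and \ref{main2}}

For a finite group $Q$, let $X(Q)$ be the finite set of homomorphisms
$\rho:\pi\to Q$ up to conjugation in $Q$. The group $\Gamma_g<\Out(\pi)$
acts on $X(Q)$ by $f\cdot[\rho]=[\rho\circ f^{-1}]$.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $u=(1\,2)$ and $v=(1\,2\,\cdots\,n)$. These generate $S_n$. Since
$n\geq3$, only the identity commutes with both of them, and in particular
$[u,v]\neq 1$.

\medskip\noindent{\em The case $g\geq 3$.}
Take $X=X(S_n)$. For $z\in S_n$ define $\rho_z$ by
\[
a\mapsto u,\quad b\mapsto v,\quad c\mapsto 1,\quad d\mapsto z,\quad
a_3\mapsto v,\quad b_3\mapsto u,
\]
sending any remaining generators to $1$. Then $r\mapsto[u,v][v,u]=1$, so
$\rho_z$ is a homomorphism $\pi\to S_n$. An element that conjugates
$\rho_z$ to $\rho_{z'}$ commutes with $u$ and $v$, so it is trivial and
$z=z'$. Thus $z\mapsto[\rho_z]$ identifies $S_n$ with a subset
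$Y\subset X$. Setting $c=1$ in (\ref{slides}) gives
\[
\rho_z\circ\alpha=\rho_{uz},\qquad \rho_z\circ\beta=\rho_{vz}.
\]
Hence $B$ preserves $Y$, and induces on it the group of all left
translations of $S_n$. This group is isomorphic to $S_n$.

\medskip\noindent{\em The case $g=2$.}
A second coordinate takes the place of the third handle. Let
$Q=(S_n\times S_n)\rtimes\langle s\rangle$, where $s$ has order $2$ and
exchanges the factors, and take $X=X(Q)$. For $z\in S_n$ define $\rho_z$ by
\[
a\mapsto(u,v^{-1}),\quad b\mapsto(v,u^{-1}),\quad c\mapsto(1,[u,v]),\quad
d\mapsto(z,1)s.
\]
Then
\begin{equation}\label{abc}
abc\mapsto(uv,\,u^{-1}v^{-1}),\qquad ba\mapsto(vu,\,u^{-1}v^{-1}).
\end{equation}
So $(abc)(ba)^{-1}$ and $d^{-1}cd$ both map to $([u,v],1)$, and $\rho_z$
is a homomorphism $\pi\to Q$. An element that conjugates $\rho_z$ to
$\rho_{z'}$ commutes with $(1,[u,v])$, and so lies in $S_n\times S_n$.
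Each of its coordinates commutes with $u$ and $v$, so it is trivial. Once
more, $z\mapsto[\rho_z]$ identifies $S_n$ with a subset $Y\subset X$.

In the first coordinate the relation $c=1$ holds, so there $\alpha$ and
$\beta$ do not change the images of $a,b,c$. In the second coordinate the
relation $abc=ba$ holds, by (\ref{abc}). Modulo this relation
$\alpha(b)=aba^{-1}$ and $\beta(a)=bab^{-1}$, so there $\alpha$ and
$\beta$ act on $a,b,c$ as conjugation by $a$ and by $b$ respectively.
Consequently, with $t=(1,v^{-1})$, the homomorphism
$t^{-1}(\rho_z\circ\alpha)\,t$ agrees with $\rho_z$ on $a,b,c$. It sends
$d$ to
\[
(1,v)\,(u,v^{-1})\,(z,1)s\,(1,v^{-1})=(uzv^{-1},1)s.
\]
The computation for $\beta$ is the same with $u$ and $v$ exchanged.
Therefore
\[
[\rho_z\circ\alpha]=[\rho_{uzv^{-1}}],\qquad
[\rho_z\circ\beta]=[\rho_{vzu^{-1}}],
\]
and $B$ preserves $Y$. The action $(x,y)\cdot z=xzy^{-1}$ of
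$S_n\times S_n$ on $S_n$ is faithful, because $S_n$ has trivial center. So
the group induced by $B$ on $Y$ is isomorphic to
$\langle(u,v),(v,u)\rangle<S_n\times S_n$, which projects onto the first
factor.
\end{proof}

It remains to pass from $B$ to a subgroup of finite index. This is done by
the following observation, which is implicit in \cite{BL}.

\begin{lemma}\label{section}
Let a group $G$ act on a finite set $X$. Suppose that a subgroup $D<G$
preserves $Y\subset X$ and induces on it the permutation group $L$. Then
every subgroup $H$ of a quotient of $L$ is involved in $G$.
\end{lemma}

\begin{proof}
Let $\theta:G\to\Sym(X)$ be the action. Restriction to $Y$ maps
$\theta(D)$ onto $L$, so some subgroup $P<\theta(D)$ surjects $H$. The
subgroup $\theta^{-1}(P)<G$ contains $\ker\theta$, so has finite index. It
surjects $P$, and hence $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
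Embed $H$ in $S_n$ for some $n\geq 3$. If $g\geq2$, apply Theorem
\ref{main2} and Lemma \ref{section} with $D=B$. The group
$\Gamma_1\cong\SL(2,\BZ)$ has a finite index subgroup that is free of rank
$2$. Map this subgroup onto $S_n$ and take the preimage of $H$.
\end{proof}

\subsection{The Torelli group}

Let ${\cal I}_g$ be the kernel of the action of $\Gamma_g$ on
$H_1(\Sigma_g;\BZ)$. The same construction recovers another consequence of
\cite{MR}.

\begin{theorem}
If $g\geq 2$ and $H$ is any finite group, then $H$ is involved in
${\cal I}_g$.
\end{theorem}

\begin{proof}
Embed $H$ in an alternating group $A_n$ with $n\geq 5$. By (\ref{slides}),
$\alpha$ and $\beta$ act on homology by upper unitriangular matrices in
the ordered basis $c,a,b,d,a_3,b_3,\dots$. So if $D=B\cap{\cal I}_g$, then
$B/D$ is nilpotent. The image of $D$ under the epimorphism $B\to S_n$ of
Theorem \ref{main2} is therefore a normal subgroup with nilpotent
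quotient, and so contains the perfect group $A_n$. Now apply Lemma
\ref{section} with $G={\cal I}_g$.
\end{proof}

\section{Comments}\label{sec4}

\noindent{\bf 1.} Masbaum and Reid derive Theorem \ref{main} from a second
result, that for $g\geq3$ the group $\Gamma_g$ itself surjects groups
$\PSL(N,q)$ with $N$ arbitrarily large. See \cite{DGS} for recent work on
such quotients. Our argument bypasses that result and does not reprove it,
since we never determine the image of $\Gamma_g$ in $\Sym(X)$.

\medskip\noindent{\bf 2.} The case $g\geq 3$ rests on the familiar fact
that Nielsen moves can change a redundant member of a generating tuple at
will. Redundant generators already play an important role in \cite{Gil}
and \cite{GLLM}. The point here is that this fact is sufficient on its
own. For instance, applying the moves $x_3\mapsto x_1x_3$ and
$x_3\mapsto x_2x_3$ to the tuples $(u,v,z,1,\dots,1)$ shows in the same
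way that every finite group is involved in $\Out(F_m)$ for $m\geq3$, which
is a known consequence of \cite{Gil}.

\medskip\noindent{\bf 3.} The genus $2$ construction was suggested by
another well-known fact: on a torus with two marked points, pushing one
point around a loop amounts to pushing the other in the opposite
direction. Cutting $\Sigma_2$ along $c$ gives a torus with two holes, and
the two coordinates of $\rho_z$ correspond to filling in one hole or the
other.

\end{document}
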